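\documentclass{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\Alt}{Alt}
\newcommand{\V}{\mathcal{V}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\fr}{\mathrm{fr}}
\newcommand{\mat}{\mathrm{mat}}

\begin{document}

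\title{Minimal varieties of algebras with derivations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L$ be a Lie algebra over an algebraically closed field of characteristic zero. For every $d\geq 2$ we classify the varieties of associative algebras with an action of $L$ by derivations that are minimal of differential exponent $d$. No hypothesis is made on $L$, and the varieties need not be generated by finite dimensional or finitely generated algebras. They correspond bijectively to the isomorphism classes of data consisting of a sequence of simple superalgebras of total dimension $d$ with completely reducible actions, an irreducible $L$-module between any two consecutive terms, and a maximal submodule of the tensor product of these modules.

As a consequence we find, for every $L$, all varieties of almost polynomial growth among those with exponentially bounded codimensions. They are generated by the Grassmann algebra, by the $2\times2$ triangular algebras with an irreducible module in the corner, and by the algebras $\End(V)$, where $L$ acts irreducibly on $V$ as a simple Lie algebra.
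\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be an associative PI-algebra over a field $F$ of characteristic zero and let $c_n(A)$, $n\geq1$, be its codimension sequence. Regev \cite{Regev} proved that this sequence is exponentially bounded, and Giambruno and Zaicev \cite{GZ99} proved that $\exp(A)=\lim\sqrt[n]{c_n(A)}$ exists and is an integer. Two classification theorems explain which algebras are responsible for a given rate of growth. The first, due to Kemer \cite{Kemer79}, says that a variety has polynomial growth exactly when it contains neither the Grassmann algebra $G$ nor the algebra $UT_2$ of upper triangular $2\times2$ matrices. Thus $G$ and $UT_2$ generate the only varieties of almost polynomial growth. The second concerns the minimal varieties of exponent $d\geq2$, that is, those whose proper subvarieties all have smaller exponent. Confirming a conjecture of Drensky \cite{Drensky}, Giambruno and Zaicev \cite{GZ03a,GZ03b} showed that their $T$-ideals are the products of verbally prime $T$-ideals, and that they are generated by block triangular matrix algebras over $G$. The analogous question for graded algebras has also been studied; see \cite{ArgentiDiVincenzo} for affine varieties graded by a finite abelian group.

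Suppose now that a Lie algebra $L$ acts on $A$ by derivations. The differential identities of $A$, which go back to Kharchenko \cite{Kharchenko}, give rise to the differential codimensions $c_n^L(A)$. For finite dimensional $A$, Gordienko \cite{Gordienko} proved that $\exp^L(A)=\lim\sqrt[n]{c_n^L(A)}$ exists. Rizzo \cite{Rizzo} proved that it equals $\exp(A)$, as Gordienko and Kochetov \cite{GordienkoKochetov} had conjectured. The lattice of subvarieties, on the other hand, depends strongly on the action, and one is led to the following.

\begin{problem}\label{problem}
Given $L$, classify the minimal $L$-varieties of each exponent $d\geq2$, and the $L$-varieties of almost polynomial growth.
\end{problem}

Several cases of the second question are known for varieties generated by a finite dimensional algebra. Giambruno and Rizzo \cite{GiambrunoRizzo} showed that $UT_2$ with a diagonal inner derivation has almost polynomial growth. Rizzo \cite{Rizzo} showed that for finite dimensional solvable $L$ only $UT_2$ occurs, with a trivial or a diagonal action. Brox and Rizzo \cite{BroxRizzo} found that $M_n(F)$ with all its derivations has almost polynomial growth. For semisimple $L$, Argenti \cite{Argenti} reduced the list of candidates to two families indexed by irreducible modules, and he completed the classification for $L=\mathfrak{sl}_2$. The study of minimal $L$-varieties of higher exponent was begun recently by La Mattina and Rizzo \cite{LaMattinaRizzo}. They proved that for $UT_k$ it suffices to consider diagonal actions, computed the identities of $UT_3$ with such actions, and proposed these algebras as candidates in exponent $3$.

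In this paper we solve Problem \ref{problem} for an arbitrary Lie algebra over an algebraically closed field. The only assumption on the varieties is that their differential codimensions are exponentially bounded.

Our main result, Theorem \ref{main}, is a bijection between the minimal $L$-varieties of exponent $d\geq 2$ and the isomorphism classes of data
$$(S_1,\dots,S_m;\ M_1,\dots,M_{m-1};\ K).$$
Here the $S_t$ are simple superalgebras of total dimension $d$, on which $L$ acts through completely reducible modules, the $M_t$ are finite dimensional irreducible $L$-modules, and $K$ is a maximal submodule of $M_1\otimes\dots\otimes M_{m-1}$. The variety is generated by an explicit block triangular algebra over $G$. For $L=0$ only the $S_t$ remain, and one recovers the list of Giambruno and Zaicev. For solvable $L$ one gets the same algebras with diagonal inner derivations. All the candidates of \cite{LaMattinaRizzo} turn out to be minimal. In general the submodule $K$ is a further invariant, and it can vary continuously even when $L$ is simple.

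We deduce in Theorem \ref{apg} that the $L$-varieties of almost polynomial growth are generated by
$$G,\qquad \begin{pmatrix}F&M\\0&F\end{pmatrix},\qquad \End(V),$$
where $L$ acts trivially on $G$, the modules $M$ and $V$ are finite dimensional and irreducible, and the image of $L$ in $\mathfrak{gl}(V)$ is a simple Lie algebra.

The classical proofs do not carry over directly. They start from Kemer's representability theorem \cite{KemerBook}, whose extension to semisimple Hopf algebras \cite{Karasik} does not cover $U(L)$. They also rely on factoring the ideal of identities. This is impossible for $L\neq0$: the varieties we consider satisfy differential identities of degree one, and a product of two ideals of identities contains none. In Section 3 we prove a weak form of representability that is sufficient for our purposes. In Section 4 we show that every variety of exponent $d$ contains the algebra attached to a datum of dimension $d$. In Section 5 we recover the datum from the identities, and Section 6 deals with almost polynomial growth.

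\section{Preliminaries}

From now on $F$ is an algebraically closed field of characteristic zero and $L$ is a Lie algebra over $F$, of any dimension. Algebras are associative and need not be unital, and $A^+$ denotes $A$ with a unit adjoined.

An \emph{$L$-algebra} is an algebra $A$ with a Lie homomorphism $L\to\Der(A)$. We write operators on the left. Homomorphisms of $L$-algebras must commute with each $\delta\in L$, so we do not identify two actions merely because they have the same image. The action extends to the enveloping algebra $U(L)$, and \emph{differential polynomials} are noncommutative polynomials in the symbols $h(x)$, where $h\in U(L)$ and $x$ is a variable. We write $\Id^L(A)$ for the ideal of differential identities of $A$, $\Id(A)$ for the ideal of ordinary identities, and $\var^L(A)$ for the $L$-variety generated by $A$. The Jacobson radical of a finite dimensional algebra is invariant under derivations \cite[Theorem 4.2]{Hochschild}.

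For an $L$-variety $\V$, let $P_n^L(\V)$ be the space of multilinear differential polynomials of degree $n$ modulo the identities of $\V$, and let $P_n(\V)$ be the subspace of ordinary polynomials. They are modules over the symmetric group $\Sym_n$, of dimensions $c_n^L(\V)$ and $c_n(\V)$. Let $H$ be the quotient of $U(L)$ by the ideal of all $h$ such that $h(x)\equiv0$ in $\V$. Then $\dim H=c_1^L(\V)$, and the substitutions $x_i\mapsto h_i(x_i)$ give a surjection of $\Sym_n$-modules
\begin{equation}\label{surj}
P_n(\V)\otimes H^{\otimes n}\longrightarrow P_n^L(\V).
\end{equation}
By Regev's theorem, $c_n^L(\V)$ is therefore finite and exponentially bounded if and only if $\dim H<\infty$ and $\V$ satisfies a nonzero ordinary identity. \emph{All $L$-varieties in this paper are assumed to have this property.} It holds for varieties generated by finite dimensional algebras, and it passes to subvarieties.

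We shall see in Theorem \ref{approx} that $\exp^L(\V)=\lim\sqrt[n]{c_n^L(\V)}$ exists. The variety $\V$ is \emph{minimal of exponent $d$} if $\exp^L(\V)=d$ and every proper $L$-subvariety has smaller exponent. It has \emph{almost polynomial growth} if its differential codimensions are not polynomially bounded, while those of every proper $L$-subvariety are.

\smallskip

An \emph{$L$-superalgebra} is a $\mathbb Z_2$-graded algebra $B=B_0\oplus B_1$ on which $L$ acts by derivations preserving the grading. Its Grassmann envelope $G(B)=B_0\otimes G_0\oplus B_1\otimes G_1$ is an $L$-algebra, and we put $\V(B)=\var^L(G(B))$. For an $L$-variety $\V$, let $\V^*$ be the class of $L$-superalgebras $B$ with $G(B)\in\V$.

For a multilinear differential polynomial $f$ and homogeneous $b_1,\dots,b_n\in B$, let $f^*(b_1,\dots,b_n)$ be the evaluation in which each monomial is multiplied by the sign of the permutation it induces on the odd arguments. Then $G(B)$ satisfies $f$ if and only if $f^*$ vanishes on $B$. Hence $\V^*$ is a variety of $L$-superalgebras. If $I$ is an ideal of ordinary or differential identities, $I(B)$ denotes the span of the values of $f^*$ for multilinear $f\in I$. It is a graded $L$-invariant ideal, and a surjection $B\to B'$ maps it onto $I(B')$.

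Let $C$ be a unital supercommutative algebra with trivial action. In the graded tensor product $B\otimes C$ we have
$$f^*(b_1\otimes\xi_1,\dots,b_n\otimes\xi_n)=\pm f^*(b_1,\dots,b_n)\otimes\xi_1\cdots\xi_n .$$
So $B\in\V^*$ implies $B\otimes C\in\V^*$. The formula also shows that $B\otimes C$ generates $\V(B)^*$ when $C$ is free on infinitely many even and odd variables, since the parities of the $b_i$ are then independent of those of the $b_i\otimes\xi_i$. Consequently, if $B$ has a finite homogeneous basis $\{b_i\}$, a finitely generated free algebra of $\V(B)^*$ is the $L$-subalgebra of $B\otimes C$ generated by homogeneous \emph{generic elements} $\sum_i b_i\otimes\xi_{ij}$, where $C$ is free supercommutative on the $\xi_{ij}$.

\smallskip

Let $D=F\oplus F\kappa$, with $\kappa$ odd and $\kappa^2=1$, so that $G(D)\cong G$. By a \emph{simple superalgebra} we always mean a finite dimensional one. There are two types (see \cite[Section 3.5]{GZbook}):
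\begin{itemize}
\item[(I)] $S=\End(V)$, where $V=V^0\oplus V^1$ is a graded space, and we may assume $V^0\neq0$;
\item[(II)] $S=\End(V)\otimes D$, where $V=V^0$.
\end{itemize}
The even part of the center of $S$ is $F$, and a graded tensor product of simple superalgebras is simple \cite{Wall}. In type (II) every derivation kills $\kappa$, because $\kappa$ is central and $\kappa^2=1$. Since derivations of matrix algebras are inner, in both types an $L$-superalgebra structure on $S$ has the form
\begin{equation}\label{inner}
\delta(x)=[a_\delta,x]
\end{equation}
for a unique representation $\delta\mapsto a_\delta$ of $L$ on $V$ by even operators of trace zero. Here the trace is the ordinary one. We call the action on $S$ \emph{reductive} if $V$ is a completely reducible $L$-module.

We shall use two theorems on ordinary identities.

\begin{theorem}[\cite{GZ99}, {\cite[Chapter 6]{GZbook}}]\label{GZexp}
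Let $B=S_1\oplus\dots\oplus S_q+J$ be a finite dimensional superalgebra, where the $S_i$ are simple superalgebras and $J$ is the radical. Then $\exp(G(B))$ is the maximum of $\dim S_{i_1}+\dots+\dim S_{i_m}$ over the sequences of distinct indices such that $S_{i_1}JS_{i_2}\cdots JS_{i_m}\neq0$.
\end{theorem}

\begin{theorem}\label{GZmin}
Let $S_1,\dots,S_m$ be simple superalgebras of total dimension $d\geq2$, and let $\Gamma_t=\Id(G(S_t))$.
\begin{itemize}
\item[1)] The ordinary variety defined by $\Gamma_1\cdots\Gamma_m$ is minimal of exponent $d$.
\item[2)] The product $\Gamma_1\cdots\Gamma_m$ determines the sequence $S_1,\dots,S_m$ up to isomorphism of its terms.
\end{itemize}
\end{theorem}

Part 1) is proved in \cite{GZ03b}; see also \cite[Chapter 8]{GZbook}. Part 2) holds because the semigroup of nonzero proper $T$-ideals of the free unital algebra is free \cite{BergmanLewin}. Indeed, $\Gamma_t$ is verbally prime, hence indecomposable, and it determines $S_t$ \cite{KemerBook}.

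\section{Finite dimensional superalgebras and the differential exponent}

In this section we show that the exponent of a non-nilpotent $L$-variety $\V$ is attained on the Grassmann envelope of a finite dimensional $L$-superalgebra. The method of adjoining the coefficients of a Cayley--Hamilton equation comes from the work of Razmyslov, Kemer and Zubrilin; see \cite{ABK,Zubrilin}.

Write $\sum_\lambda m_\lambda\chi_\lambda$ for the character of $P_n^L(\V)$, and say that $\lambda$ \emph{occurs} if $m_\lambda\neq0$. The $(p,q)$-hook is the set of partitions with $\lambda_{p+1}\leq q$. These are the constituents of the signed tensor powers of a graded space of dimension $(p|q)$ \cite{BereleRegev}. The constituents of the modules $P_n(\V)$ lie in a fixed hook \cite{AmitsurRegev}. Tensoring the graded space with $H$ and using \eqref{surj}, we see that all partitions that occur lie in a fixed $(p,q)$-hook (compare \cite{Berele}).

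Let $R$ be the free algebra of $\V^*$ on $p$ even and $q$ odd generators. As an ordinary algebra $R$ is finitely generated, because $\dim H<\infty$. It is a PI-algebra, because $R_0$ is one \cite{BGR}. So $R^+$ satisfies a Capelli identity \cite{Kemer80}. By Shirshov's height theorem (see \cite{ABK}), $R$ is spanned by products of a bounded number of powers of words from a finite set. In particular $R$ has polynomial growth.

Suppose that $\lambda\vdash n$ occurs. Let $\mu$ consist of its first $p$ rows, and let $\nu$ be the conjugate of the partition formed by the remaining rows. The restriction of $\chi_\lambda$ to $\Sym_{|\mu|}\times\Sym_{|\nu|}$ contains $\chi_\mu\otimes\chi_{\nu'}$. Hence, by Schur--Weyl duality,
\begin{equation}\label{weight}
\text{the irreducible $GL_p\times GL_q$-module $(\mu,\nu)$ appears in $R$ at least $m_\lambda$ times.}
\end{equation}
Thus the $m_\lambda$ are polynomially bounded.

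Consider the pairs $(k,l)$ such that, for every $r$, some partition that occurs has at least $k$ rows and at least $l$ columns of length $\geq r$. They satisfy $k\leq p$ and $l\leq q$. Fix such a pair with $d=k+l$ as large as possible. Since $\V$ is not nilpotent, $d\geq1$. There is an $r_0$ such that, in every $\lambda$ that occurs, the total number of rows and columns of length $\geq r_0$ is at most $d$. Such a $\lambda$ has at most $r_0^2$ boxes outside some $(k',l')$-hook with $k'+l'\leq d$, so $\chi_\lambda(1)\leq n^{r_0^2}d^n$. A hook contains polynomially many partitions of $n$. Therefore, for some constants $\alpha$ and $\beta$,
\begin{equation}\label{upper}
c_n^L(\V)\leq \alpha n^\beta d^n.
\end{equation}

Let $Q$ be the free algebra, on countably many even and odd variables, of the variety of $L$-superalgebras generated by $R$. Then $Q\in\V^*$, an element of $Q$ is zero when all its graded evaluations in $R$ vanish, and $R$ is the $L$-subalgebra of $Q$ generated by $p+q$ of the variables. Alternation in $Q$ has its usual meaning, for variables of either parity. Alternating sets are always understood to be disjoint.

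\begin{lemma}\label{alternation}
\
\begin{itemize}
\item[1)] For every $j$ there is a nonzero multilinear element of $Q$ that is alternating in $j$ sets of $k$ even variables and in $j$ sets of $l$ odd variables.
\item[2)] There is an $s\geq1$ such that every element of $Q$ that is multilinear and alternating in $s$ sets of $k+1$ even variables and in $s$ sets of $l$ odd variables is zero.
\end{itemize}
\end{lemma}

\begin{proof}
For 1), apply \eqref{weight} to a partition with $k$ rows and $l$ columns of length at least $j+p$. A highest weight vector of weight $(\mu,\nu)$ is a value of a multilinear polynomial that is alternating in sets corresponding to the columns of $\mu$ and $\nu$. This polynomial has the required property.

For 2), let $R^+$ satisfy the Capelli identity of rank $r$, and put $r_1=r\dim H$. Write monomials in terms of a basis of $H$. Among any $r_1$ variables of a multilinear monomial, some $r$ carry the same basis element. Hence every multilinear element of $Q$ that is alternating in $r_1$ variables of the same parity is zero.

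Put $s=r_0r_1$ and suppose that $f\neq0$ is alternating as in 2). After linearization, $f$ is multilinear in $a$ even and $b$ odd variables. It has a nonzero component of some type $\chi_\mu\otimes\chi_\nu$ for $\Sym_a\times\Sym_b$, with the same alternating sets. By Pieri's rule, $\mu$ has at least $s$ boxes below row $k$. If $l\geq1$, then $\nu$ likewise has at least $s$ boxes below row $l-1$. Both partitions have fewer than $r_1$ rows, so $\mu$ has $k+1$ rows, and $\nu$ has $l$ rows, of length at least $r_0$.

The multilinear part of $Q$ in these variables is a quotient of $P^L_{a+b}(\V)$, restricted to $\Sym_a\times\Sym_b$ and twisted by the sign of $\Sym_b$. So $\mu\subseteq\lambda$ and $\nu'\subseteq\lambda$ for some $\lambda$ that occurs. This contradicts the choice of $r_0$.
\end{proof}

Let $f\in Q$ be multilinear and alternating in a set $X=\{x_1,\dots,x_k\}$ of even variables, and let $u$ be an even element not involving $X$. With $\epsilon$ a central indeterminate, define $\partial_j(X,u)f$ by
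$$f\big((1-\epsilon u)x_1,\dots,(1-\epsilon u)x_k\big)=\sum_{j=0}^k\epsilon^j\,\partial_j(X,u)f .$$
For fixed $X$ and $u$ these operators commute and preserve alternation. If $f$ is also linear in a further even variable $z$, not involved in $u$, put
$$\Theta f=\sum_{j=0}^k\big(\partial_j(X,u)f\big)\big|_{z\mapsto u^{k-j}z}.$$
The next lemma is a form of the Razmyslov--Zubrilin identity.

\begin{lemma}\label{CH}
On such elements $f$, the operator $\Theta$ is a linear combination of operators $\sigma\circ\Alt\circ\sigma'$. Here $\sigma'$ is a substitution $z\mapsto u^iz$, $\Alt$ is the alternation on $X\cup\{z\}$, and $\sigma$ replaces some of the $x_i$ by $ux_i$.
\end{lemma}

\begin{proof}
Substitute $(1-\epsilon u)^{-1}z=\sum_i\epsilon^iu^iz$ for $z$, alternate on $X\cup\{z\}$, and then substitute $(1-\epsilon u)x_i$ for each $x_i$. Up to the factor $k!$, the result is
$$f\big((1-\epsilon u)x_1,\dots,(1-\epsilon u)x_k;(1-\epsilon u)^{-1}z\big)-\sum_{i=1}^k f\big((1-\epsilon u)x_1,\dots,z,\dots,(1-\epsilon u)x_k;x_i\big),$$
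where $z$ stands in the $i$th place. The sum has degree less than $k$ in $\epsilon$. The coefficient of $\epsilon^k$ in the first term is $\Theta f$.
\end{proof}

\begin{lemma}\label{finite}
There are a polynomial ring $Z$ in finitely many variables and an algebra $\widetilde B\in\V^*$ with the following properties.
\begin{itemize}
\item[1)] $\widetilde B$ is a $Z$-superalgebra, finitely generated as a $Z$-module, on which $L$ acts $Z$-linearly.
\item[2)] For every $j$, some multilinear graded differential polynomial that is alternating in $j$ sets of $k$ even variables and $j$ sets of $l$ odd variables does not vanish on $\widetilde B$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\mathcal U\subseteq R_0$ be the finite set of squares of the words in Shirshov's theorem, and take $s$ from Lemma \ref{alternation}. For $u\in\mathcal U$ and $1\leq i\leq s$, choose a set $X_{u,i}$ of $k$ new even variables. Choose also $s$ sets $Y_i$ of $l$ new odd variables. Let $W$ be the union of all these disjoint sets. Let $Q'$ be the $L$-subalgebra of $Q$ generated by $R$ and $W$, modulo the monomials of degree greater than $|W|$ in $W$.

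Denote by $\Lambda\subseteq Q'$ the space of elements that are multilinear in $W$ and alternating in each $X_{u,i}$ and each $Y_i$. We may regard it as a subspace of $Q$. Let $\pi:Q'\to\Lambda$ be the projection obtained by taking the multilinear component in $W$ and applying the normalized alternations.

Let $Z$ be the polynomial ring in variables $\zeta_{u,i,j}$, $1\leq j\leq k$, and put $\zeta_{u,i,0}=1$. The operators $\partial_j(X_{u,i},u)$ on $\Lambda$ all commute, since each set $X_{u,i}$ is used with only one element $u$. So $\Lambda$ is a $Z$-module, with $\zeta_{u,i,j}$ acting as $\partial_j(X_{u,i},u)$. Put
$$\psi_u=\prod_{i=1}^s\Big(\sum_{j=0}^k u^{k+1-j}\otimes\zeta_{u,i,j}\Big)\in Q'\otimes Z,$$
and let $\widetilde B$ be the quotient of $Q'\otimes Z$ by the $L$-invariant ideal $I$ generated by the $\psi_u$. Each $\psi_u$ is monic in $u$. By Shirshov's theorem the image of $R\otimes Z$ in $\widetilde B$ is a finite $Z$-module. As the degree in $W$ is bounded and $\dim H<\infty$, so is $\widetilde B$.

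We claim that $\Lambda$ embeds in $\widetilde B$. The $Z$-linear map
$$\Pi:Q'\otimes Z\to\Lambda,\qquad x\otimes\zeta\mapsto\zeta\cdot\pi(x),$$
is the identity on $\Lambda\otimes1$, so it suffices to show that $\Pi(I)=0$. The $Z$-module $I$ is spanned by elements $g(\psi_u)$, where $g(z)=a\,h(z)\,b$ with $a,b\in(Q')^+$ and $h\in H$. Take new even variables $z_1,\dots,z_s$, and let $\Theta_i$ be the operator $\Theta$ associated with $X_{u,i}$, $z_i$ and $u$. Then
$$\Pi(g(\psi_u))=\Big(\Theta_1\cdots\Theta_s\big[(\pi g)(z_1\cdots z_s)\big]\Big)\Big|_{z_1=\dots=z_s=u}.$$
Expand each $\Theta_i$ by Lemma \ref{CH}. Operators belonging to different $i$ act on disjoint variables and commute. So the expression is a combination of substitution instances of elements that are alternating in all the sets $X_{u,i}\cup\{z_i\}$ and $Y_i$. These vanish by Lemma \ref{alternation}, and the claim follows.

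Finally, given $j$, take a polynomial from part 1) of Lemma \ref{alternation} with at least $\max(j,s|\mathcal U|)$ sets of each parity, together with a nonzero evaluation in $R$. Rename $s|\mathcal U|$ even sets and $s$ odd sets as the $X_{u,i}$ and $Y_i$, and evaluate only the remaining variables. The result is a nonzero element of $\Lambda$, hence a nonzero value in $\widetilde B$.
\end{proof}

Let $B=S_1\oplus\dots\oplus S_q+J$ be a graded Wedderburn--Malcev decomposition of a finite dimensional $L$-superalgebra. The $S_t$ need not be $L$-invariant. However, the ideal $E_t$ generated by the unit $e_t$ of $S_t$ satisfies $E_t^2=E_t$, and so it is invariant by the Leibniz rule. We say that distinct components $S_1,\dots,S_m$ are \emph{linked} if the product of $E_1,\dots,E_m$ in some order is nonzero. The invariance of the $E_t$ takes the place of \cite[Lemma 3.3]{Rizzo} in the next proof.

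\begin{theorem}\label{approx}
Let $\V$ be a non-nilpotent $L$-variety. Then $\exp^L(\V)$ exists and equals both $\exp(\V)$ and the integer $d$ in \eqref{upper}. Moreover, $\V^*$ contains a finite dimensional $L$-superalgebra having linked simple components of total dimension $d$.
\end{theorem}

\begin{proof}
Take $Z$ and $\widetilde B$ from Lemma \ref{finite}. By primary decomposition, $\widetilde B$ embeds in a finite product of algebras $\widetilde B\otimes_Z(Z_{\mathfrak p}/\mathfrak p^rZ_{\mathfrak p})$, with $\mathfrak p$ prime. One of the factors still has property 2) of that lemma. Lifting a transcendence basis of the residue field, we see that $Z_{\mathfrak p}/\mathfrak p^rZ_{\mathfrak p}$ is finite dimensional over a subfield containing $F$. Extend scalars to the algebraic closure $\Omega$ of this subfield. We obtain $B\in\V^*$, finite dimensional over $\Omega$, with $\Omega$-linear action and with property 2).

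Write $B=S_1\oplus\dots\oplus S_q+J$ over $\Omega$, and choose $j$ with $J^j=0$. Consider a nonzero evaluation of a polynomial as in 2) on a homogeneous basis contained in $S_1\cup\dots\cup S_q\cup J$. Since $J$ is invariant, fewer than $j$ variables take values in $J$. So one even set and one odd set take all their values in the simple components. These values are distinct, and therefore the components met by the evaluation have total dimension at least $k+l=d$. Any nonzero monomial of the evaluation has a factor in $E_t$ for each such component $S_t$. Hence these components are linked.

We now descend to $F$. Fix the graded dimension of $B$ and standard bases of the $S_t$. Regard the remaining structure constants, and the matrices of a basis of $H$, as finitely many unknowns. The requirements that they define an algebra of $\V^*$, with $J$ a nilpotent ideal, are polynomial equations over $F$. The linking is guaranteed by the nonvanishing of one coordinate of a suitable product. This system has a solution over $\Omega$, so by the Nullstellensatz it has one over $F$. Thus we may assume $\Omega=F$.

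Number the linked components so that $E_1\cdots E_m\neq0$. Since $e_tB^+e_{t+1}=e_tJe_{t+1}$, we have $S_1JS_2\cdots JS_m\neq0$. By Theorem \ref{GZexp},
$$\exp(G(B))\geq\sum_{t=1}^m\dim S_t\geq d.$$
On the other hand $c_n(G(B))\leq c_n(\V)\leq c_n^L(\V)\leq\alpha n^\beta d^n$. All the assertions follow.
\end{proof}

In particular, $\V$ has polynomial growth if and only if $\exp^L(\V)\leq1$.

\section{On block triangular algebras with derivations}

In this section we construct the algebras of the classification, and we show that every variety contains one of them with the same exponent.

Let $S_1,\dots,S_m$ be simple superalgebras with units $e_1,\dots,e_m$, and let $S=S_1\oplus\dots\oplus S_m$. A finite dimensional superalgebra $T\supseteq S$ with unit $e_1+\dots+e_m$ is \emph{triangular with diagonal $S$} if the spaces $T_{ij}=e_iTe_j$ satisfy
$$T_{ii}=S_i,\qquad T_{ij}=0\ \ (i>j),\qquad T_{ij}=T_{i,i+1}\cdots T_{j-1,j}\ \ (i<j),\qquad T_{1m}\neq0 .$$
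We write $x_{ij}=e_ixe_j$. If $T$ is also an $L$-superalgebra and each $S_t$ is invariant, we call $T$ a \emph{triangular $L$-superalgebra}. Then $L$ kills the $e_t$ and preserves the $T_{ij}$. If in addition the grading is trivial and every $S_t$ equals $F$, we call $T$ \emph{basic}.

Suppose that $L$ acts on each $S_t$, and let $a_\delta\in S$ be the sum of the elements given by \eqref{inner}. For a triangular superalgebra $T$ with diagonal $S$ and a basic $L$-algebra $N$ with $m$ blocks, put
\begin{equation}\label{circ}
T\circ N=\bigoplus_{i\leq j}T_{ij}\otimes N_{ij}\subseteq T\otimes N,\qquad \delta(x\otimes v)=[a_\delta,x]\otimes v+x\otimes\delta(v).
\end{equation}
This is a triangular $L$-superalgebra with diagonal $S$. The construction preserves inclusions and surjections, in either argument, that are the identity on the diagonal.

We need two choices of $T$. The first, $T^{\fr}$, has components
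$$T^{\fr}_{ij}=S_i\,x_i\,S_{i+1}\,x_{i+1}\cdots x_{j-1}\,S_j\cong S_i\otimes\dots\otimes S_j,$$
where the $x_t$ are even symbols and the product is concatenation, using the multiplication of the common block. For the second, let $V_t$ be the space attached to $S_t$, and grade $\End(V_1\oplus\dots\oplus V_m)\otimes D$ by its second factor. Let $T^{\mat}$ be the subalgebra whose components, for $i\leq j$, are
$$T^{\mat}_{ij}=\begin{cases}\Hom(V_j,V_i)_0\otimes1\ \oplus\ \Hom(V_j,V_i)_1\otimes\kappa&\text{if $S_i,\dots,S_j$ all have type (I)},\\ \Hom(V_j,V_i)\otimes D&\text{otherwise}.\end{cases}$$
Thus $G(T^{\mat})$ is an algebra of block triangular matrices over $G$, of the kind appearing in \cite{GZ03b}. Each $T^{\mat}_{t,t+1}$ is a simple graded $(S_t,S_{t+1})$-bimodule containing a nonzero even element. Sending $x_t$ to such an element gives a surjection $T^{\fr}\to T^{\mat}$.

For $L$-modules $M_1,\dots,M_{m-1}$ we write $M_{ij}=M_i\otimes\dots\otimes M_{j-1}$ and $M_{ii}=F$. The space $\bigoplus_{i\leq j}M_{ij}$ is a basic $L$-algebra under concatenation when the $M_t$ are nonzero and finite dimensional.

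\begin{definition}\label{datum}
A \emph{datum} $\dd=(S_1,\dots,S_m;M_1,\dots,M_{m-1};K)$, $m\geq1$, consists of
\begin{itemize}
\item[1)] simple superalgebras $S_t$ with reductive $L$-actions;
\item[2)] finite dimensional irreducible $L$-modules $M_t$;
\item[3)] a maximal proper submodule $K$ of $M_{1m}$.
\end{itemize}
Its \emph{dimension} is $\sum_t\dim S_t$. Two data are \emph{isomorphic} if they have the same length and there are isomorphisms of $L$-superalgebras $S_t\to S_t'$, and isomorphisms of modules $M_t\to M'_t$ whose tensor product maps $K$ onto $K'$.
\end{definition}

Note that $K=0$ if $m\leq2$. Given a datum, set
$$K_{ij}=\{v\in M_{ij}\mid M_{1i}\otimes v\otimes M_{jm}\subseteq K\},\qquad N(\dd)=\bigoplus_{i\leq j}M_{ij}/K_{ij}.$$
Then $N(\dd)$ is a basic $L$-algebra with $N(\dd)_{t,t+1}=M_t$ and $N(\dd)_{1m}=M_{1m}/K$. We define
$$A(\dd)=T^{\mat}\circ N(\dd),\qquad UT(\dd)=G(A(\dd)),\qquad \V(\dd)=\var^L(UT(\dd)).$$
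By Theorems \ref{GZexp} and \ref{approx}, $\exp^L(\V(\dd))$ is the dimension of $\dd$.

Every triangular $L$-superalgebra $B$ carries a second action, which we call the \emph{reduced action}:
$$\delta*b=\delta(b)-[a_\delta,b].$$
These derivations kill $S$. They therefore commute with all the $\ad a_{\delta'}$, and it follows that they define an action of $L$. On $T\circ N$ the reduced action is the action on the factor $N$ alone.

\begin{lemma}\label{generic}
Let $B$ be a triangular $L$-superalgebra with diagonal $S$, and let $M_1,\dots,M_{m-1}$ be finite dimensional $L$-modules. Let $\mathcal H_t$ be the space of $L$-module maps $M_t\to B_{t,t+1}$, for the reduced action on $B$. Put $K'_{ii}=0$, and for $i<j$ let $K'_{ij}\subseteq M_{ij}$ be the common kernel of all the maps
$$v_i\otimes\dots\otimes v_{j-1}\mapsto f_i(v_i)\cdots f_{j-1}(v_{j-1}),\qquad f_t\in\mathcal H_t.$$
If $K'_{1m}\neq M_{1m}$, then $N'=\bigoplus M_{ij}/K'_{ij}$ is a basic $L$-algebra and $T^{\fr}\circ N'\in\V(B)^*$.
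\end{lemma}

\begin{proof}
The $K'_{ij}$ are submodules and form an ideal, which gives the first assertion. Regard $M_t$ as even. Then $\mathcal H_t$ is a graded $(S_t,S_{t+1})$-bimodule. Let $C$ be free supercommutative on variables $\xi_f$, where $f$ runs through homogeneous bases of the $\mathcal H_t$ and $\xi_f$ has the parity of $f$. Let $\gamma_t=\sum_f f\otimes\xi_f$ be the generic even element of $\mathcal H_t\otimes C$, viewed as a map $M_t\to(B\otimes C)_0$. The formula
$$(s_ix_is_{i+1}\cdots x_{j-1}s_j)\otimes(v_i\otimes\dots\otimes v_{j-1})\longmapsto s_i\,\gamma_i(v_i)\,s_{i+1}\cdots\gamma_{j-1}(v_{j-1})\,s_j$$
defines a homomorphism of $L$-superalgebras $T^{\fr}\circ\big(\bigoplus M_{ij}\big)\to B\otimes C$ that is the identity on $S$. It suffices to show that its kernel in position $(i,j)$ is $T^{\fr}_{ij}\otimes K'_{ij}$.

Identify $T^{\fr}_{ij}$ with the graded tensor product $\Sigma=S_i\otimes\dots\otimes S_j$, and let $Y\subseteq\Sigma\otimes M_{ij}$ be this kernel. It is a graded subspace. Its elements still map to zero when the $\gamma_t$ are replaced by arbitrary even elements of $\mathcal H_t\otimes C'$, for any supercommutative $C'$, since this amounts to specializing the $\xi_f$.

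Let $s\in S_t$ be homogeneous, $i\leq t\leq j$, and let $\eta$ be a new variable of the same parity. Replace $\gamma_t$ by $(s\otimes\eta)\gamma_t$ or, if $t=j$, multiply on the right by $s\otimes\eta$. Moving $\eta$ to the right end produces the sign $(-1)^{|s|(|s_{t+1}|+\dots+|s_j|)}$. This is exactly the sign in the right multiplication of $\Sigma$ by $1\otimes\dots\otimes s\otimes\dots\otimes1$. So $Y$ is stable under right multiplication by $\Sigma$. The symmetric argument shows that it is stable under left multiplication.

The superalgebra $\Sigma$ is simple, and its even bimodule endomorphisms are scalars. Hence the graded subbimodule $Y$ equals $\Sigma\otimes Y'$, where $Y'=\{v\mid1\otimes v\in Y\}$. The monomials $\xi_{f_i}\cdots\xi_{f_{j-1}}$ are linearly independent, so $Y'=K'_{ij}$.
\end{proof}

\begin{corollary}\label{welldefined}
The variety $\V(\dd)$ depends only on the isomorphism class of $\dd$.
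\end{corollary}

\begin{proof}
Apply Lemma \ref{generic} to $B=A(\dd)$ and the modules of $\dd$. By Schur's lemma, $\mathcal H_t$ consists of the maps $v\mapsto x\otimes v$ with $x\in T^{\mat}_{t,t+1}$. So $K'_{ij}=K_{ij}$, and $T^{\fr}\circ N(\dd)\in\V(\dd)^*$. This algebra maps onto $A(\dd)$, hence its envelope generates $\V(\dd)$. It depends only on the isomorphism class of $\dd$.
\end{proof}

A finite dimensional $L$-algebra may have no invariant Wedderburn--Malcev decomposition. The next lemma produces one without leaving the variety and without losing the linking.

\begin{lemma}\label{rees}
Let $B$ be a finite dimensional $L$-superalgebra with linked simple components $S_1,\dots,S_m$. After renumbering them, $\V(B)^*$ contains a triangular $L$-superalgebra with diagonal $S_1\oplus\dots\oplus S_m$.
\end{lemma}

\begin{proof}
Let $J$ be the radical of $B$. If $m=1$, take the image of $E_1$ in $B/J$. Let $m\geq2$ and put $J^0=B^+$. For $b\geq0$, let $\Phi_b$ be the sum of the ideals
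$$J^{b_0}E_{\sigma(1)}J^{b_1}E_{\sigma(2)}\cdots E_{\sigma(m)}J^{b_m},\qquad\sigma\in\Sym_m,\quad b_0+\dots+b_m\geq b.$$
Since $\Phi_0\neq0$ and $J$ is nilpotent, there is a nonzero ideal of this form with $b_0+\dots+b_m$ maximal. Renumber the components so that $\sigma=1$ for this ideal. Put
$$X_t=E_tJ^{b_t}E_{t+1}\quad(1\leq t<m),\qquad b=b_1+\dots+b_{m-1}.$$
The $X_t$ are graded invariant ideals. We have $J^{b_0}X_1\cdots X_{m-1}J^{b_m}\neq0$, whereas $J^{b_0}\Phi_{b+1}J^{b_m}=0$ by maximality. Therefore
\begin{equation}\label{survive}
X_1\cdots X_{m-1}\not\subseteq\Phi_{b+1}.
\end{equation}

Let $\tau_1,\dots,\tau_{m-1}$ be even central indeterminates, killed by $L$. Let $B'$ be the subalgebra of $B[\tau_1,\dots,\tau_{m-1}]$ generated by $B$ and the $X_t\tau_t$, and let $I$ be the ideal of $B'$ generated by $J$. Both are graded and invariant, so $B'/I\in\V(B)^*$. The ideal $I$ is homogeneous in the $\tau_t$, and its component of degree zero is $J$.

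The coefficient of $\tau_1\cdots\tau_{m-1}$ in $I$ lies in a sum of products of $J,X_1,\dots,X_{m-1}$, taken in various orders. Each such product contains every $E_t$ as a factor, together with powers of $J$ of total exponent $b+1$. So it lies in $\Phi_{b+1}$. By \eqref{survive}, the images $W_t$ of the $X_t\tau_t$ in $B'/I$ satisfy $W_1\cdots W_{m-1}\neq0$.

The image of $E_t$ in $B'/I$ is an invariant copy of $S_t$, and $W_t=S_tW_tS_{t+1}$. The subalgebra generated by these copies and the $W_t$ is the required algebra.
\end{proof}

\begin{theorem}\label{existence}
Every $L$-variety $\V$ of exponent $d\geq1$ contains $\V(\dd)$ for some datum $\dd$ of dimension $d$.
\end{theorem}

\begin{proof}
By Theorem \ref{approx} and Lemma \ref{rees}, $\V^*$ contains a triangular $L$-superalgebra $B$ whose diagonal $S$ has dimension $d$. Apply Lemma \ref{generic} to the modules $B_{t,t+1}$, with the reduced action and with their gradings forgotten. The identity maps belong to the spaces $\mathcal H_t$ and $B_{1m}\neq0$, so the hypothesis holds. Thus $T^{\fr}\circ N'$, and hence $T^{\mat}\circ N'$, lies in $\V^*$ for some basic $L$-algebra $N'$.

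Choose submodules $M'_t\subseteq N'_{t,t+1}$ with $M'_1\cdots M'_{m-1}\neq0$ and with the sum of their dimensions minimal. Let $M_t$ be an irreducible quotient of $M'_t$. Replacing any $M'_t$ by a proper submodule makes the product zero. So multiplication induces a nonzero module map $M_{1m}\to N'_{1m}$. Let $K$ be a maximal submodule containing its kernel, and form $N=\bigoplus M_{ij}/K_{ij}$ as above.

If a tensor in $M'_i\otimes\dots\otimes M'_{j-1}$ has product zero in $N'$, then its image in $M_{ij}$ lies in $K_{ij}$. Hence the subalgebra of $N'$ generated by the diagonal and the $M'_t$ maps onto $N$. It follows that $T^{\mat}\circ N\in\V^*$.

It remains to make the actions on the $S_t$ reductive. In each $V_t$ choose a composition series of graded submodules and a homogeneous basis adapted to it. For $\epsilon\in F\setminus\{0\}$, let $g_\epsilon\in S_0$ multiply the basis vectors added at the $i$th step by $\epsilon^{-i}$. The entries of $a_\delta(\epsilon)=g_\epsilon a_\delta g_\epsilon^{-1}$ are polynomials in $\epsilon$, and $a_\delta(0)$ describes the direct sum of the composition factors.

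Replace $a_\delta$ by $a_\delta(\epsilon)$ in \eqref{circ}. For $\epsilon\neq0$ we obtain an $L$-superalgebra isomorphic to $T^{\mat}\circ N$, through conjugation by $g_\epsilon$. Each identity of $\V^*$ is a polynomial condition on $\epsilon$, so it also holds for $\epsilon=0$. The algebra obtained for $\epsilon=0$ is $A(\dd)$ for a datum $\dd$ of dimension $d$.
\end{proof}

\section{Minimal differential varieties}

We now prove that there are no inclusions between the varieties attached to non-isomorphic data of the same dimension. We begin with a single block. For a simple $L$-superalgebra $S$, let $\rho:U(L)\to\End(V)$ be the extension of $\delta\mapsto a_\delta$. Its image is contained in the even part of $S$.

\begin{lemma}\label{block}
Let $S$ and $S'$ be simple superalgebras with reductive actions that are isomorphic as superalgebras. If $S'\in\V(S)^*$, then they are isomorphic as $L$-superalgebras.
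\end{lemma}

\begin{proof}
There are a graded $L$-subalgebra $R\subseteq S\otimes C$, generated by finitely many generic elements, and a surjection $\varphi:R\to S'$. The odd variables generate a nilpotent ideal of $C$, and $\varphi$ kills every nilpotent ideal of $R$. So we may assume that $C$ is an ordinary polynomial ring. In type (II), replace $R$, $S$ and $S'$ by their even parts.

In either type we now have $R\subseteq\End(V)\otimes C$ and a surjection $\varphi:R\to\End(V')$, with $\dim V=\dim V'=n$. The grading automorphism of $R$ is conjugation by the operator $\varepsilon$ that is $1$ on $V^0$ and $-1$ on $V^1$.

Choose a value $c\in R\cap C$ of a multilinear central polynomial for $n\times n$ matrices such that $\varphi(c)=1$. Then $\varphi$ extends to $R[c^{-1}]$. By the Artin--Procesi theorem (see \cite{Rowen}), a unital ring that satisfies the identities of $n\times n$ matrices, and in which such a polynomial has an invertible value, is Azumaya of rank $n^2$. This applies to $R[c^{-1}]$. Let $Z$ be its center and $\Omega$ the fraction field of $C$. Since $c\neq0$, the algebra $R$ spans $\End(V)\otimes\Omega$. Hence $Z\subseteq\Omega$, and
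$$R[c^{-1}]\otimes_Z\Omega=\End(V)\otimes\Omega,\qquad R[c^{-1}]\otimes_{Z,\varphi}F=\End(V').$$

Each $\delta\in L$ is a $Z$-linear derivation of this Azumaya algebra. So it is inner, induced by an element of reduced trace zero. By the uniqueness in \eqref{inner}, this element is $a_\delta$, and $\varphi(a_\delta)=a'_\delta$. Thus $\rho(h)\in R[c^{-1}]$ and $\varphi(\rho(h))=\rho'(h)$ for all $h\in U(L)$.

Put $\str x=\tr(\varepsilon x)$. The $Z$-linear operators $x\mapsto\rho(h)x$ and $x\mapsto\rho(h)\varepsilon x\varepsilon\rho(h')$ on $R[c^{-1}]$ have traces $n\tr\rho(h)$ and $\str\rho(h)\str\rho(h')$. These lie in $F$, and traces commute with base change. Therefore
$$\tr\rho(h)=\tr\rho'(h),\qquad\str\rho(h)\str\rho(h')=\str\rho'(h)\str\rho'(h')$$
for all $h,h'$. The second equality gives $\str\circ\rho=\pm\str\circ\rho'$, with a single sign. So $V^0$ and $V^1$ have the same characters as the two graded parts of $V'$, in one of the two orders. In characteristic zero a finite dimensional completely reducible module is determined by its character. Interchanging the two parts does not change the superalgebra $\End(V')$, and the lemma follows.
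\end{proof}

The reduced action is not given by differential polynomials, since it involves the constants $a_\delta$. The next lemma lets us insert these constants at the cost of a common factor.

\begin{lemma}\label{conductor}
Let $S$ be a simple superalgebra with a reductive action, $C$ a supercommutative algebra, and $\omega:S\otimes C\to S$ the map induced by a homomorphism $C\to F$. Let $R\subseteq S\otimes C$ be a graded $L$-subalgebra with $\omega(R)=S$. Then there is an even element $c\in R$ such that $\omega(c)=1$ and $c\rho(h),\rho(h)c\in R$ for all $h\in U(L)$.
\end{lemma}

\begin{proof}
Let $a=a_\delta$ be diagonalizable. Since $ar-ra=\delta(r)\in R$ for $r\in R$, we have
$$I_a:=\{r\in R\mid ra\in R\}=\{r\in R\mid ar\in R\}.$$
So $I_a$ is a graded two-sided ideal of $R$.

Choose a total order on the torsion-free additive group generated by the eigenvalues of $a$. Let $\alpha$ and $\beta$ be the largest and smallest eigenvalues, with spectral idempotents $p_\alpha,p_\beta\in S$. The eigenspace of $\delta$ on $S$ for the eigenvalue $\alpha-\beta$ is $p_\alpha Sp_\beta$, and the projection onto it is a polynomial in $\delta$. Hence $p_\alpha Rp_\beta\subseteq R$. Right multiplication by $a$ acts on this space as the scalar $\beta$, so $p_\alpha Rp_\beta\subseteq I_a$. Thus $\omega(I_a)\neq0$, and therefore $\omega(I_a)=S$.

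As $V$ is completely reducible, $\rho(L)$ is the direct sum of a semisimple Lie algebra and a center consisting of diagonalizable operators \cite[Chapter III]{Jacobson}. So it is spanned by finitely many diagonalizable elements $a$. Let $I$ be the intersection of the corresponding ideals $I_a$, with $I=R$ if $\rho(L)=0$. It contains their product, so $\omega(I)=S$. Moreover $I^{j+1}\rho(L)$ and $\rho(L)I^{j+1}$ lie in $I^j$ for $j\geq1$.

The algebra $\rho(U(L))$ is spanned by products of at most $r$ elements of $\rho(L)$, for some $r$. Any even $c\in I^{r+1}$ with $\omega(c)=1$ has the required property.
\end{proof}

We record two facts about a block upper triangular algebra with $m$ blocks:
\begin{align}
&\text{if $(w_t)_{tt}=0$ for $1\leq t\leq m$, then $w_1\cdots w_m=0$;}\label{path1}\\
&\text{if $(w_t)_{tt}=(w_t)_{t+1,t+1}=0$ for $1\leq t<m$, then $w_1\cdots w_{m-1}=(w_1)_{12}\cdots(w_{m-1})_{m-1,m}$.}\label{path2}
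\end{align}
Indeed, consider a nonzero term $(w_1)_{j_0j_1}(w_2)_{j_1j_2}\cdots$. The conditions $(w_t)_{tt}=0$ give $j_t\geq t+1$ by induction on $t$, which proves \eqref{path1}. In \eqref{path2}, the conditions $(w_t)_{t+1,t+1}=0$ give $j_t\leq t+1$ by descending induction.

\begin{proposition}\label{rigidity}
Let $\dd$ and $\dd'$ be data of the same dimension $d\geq2$. If $\V(\dd')\subseteq\V(\dd)$, then $\dd$ and $\dd'$ are isomorphic.
\end{proposition}

\begin{proof}
Put $A=A(\dd)$ and $A'=A(\dd')$, and mark the objects attached to $\dd'$ with a prime.

\emph{Step 1: the underlying superalgebras of the blocks.} Let $\Gamma_t=\Id(G(S_t))$. By \eqref{path1},
$$\Gamma_1\cdots\Gamma_m\subseteq\Id(G(A))\subseteq\Id(G(A')).$$
Since $\exp(G(A'))=d$, Theorem \ref{GZmin} shows that these inclusions are equalities. For the same reason $\Id(G(A'))=\Gamma'_1\cdots\Gamma'_{m'}$. Hence $m=m'$, and $S_t\cong S'_t$ as superalgebras for every $t$.

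\emph{Step 2: the actions on the blocks.} For $t<m$ let $\Delta_t=\Gamma_t\cap\Gamma_{t+1}=\Id(G(S_t\oplus S_{t+1}))$. It defines a variety of exponent $\max(\dim S_t,\dim S_{t+1})$. The envelope of $B=S'_t+A'_{t,t+1}+S'_{t+1}$ has the larger exponent $\dim S_t+\dim S_{t+1}$. So $\Delta_t(B)$ is a nonzero graded invariant subbimodule of $A'_{t,t+1}$.

Now $A'_{t,t+1}$ is the tensor product of a simple graded bimodule with $M'_t$. Its graded invariant subbimodules therefore correspond to the submodules of $M'_t$, which is irreducible. We conclude that
\begin{equation}\label{values}
A'_{t,t+1}\subseteq\Delta_t(A').
\end{equation}

Let $I_t=\Id^L(G(S_t))$. The $i$th factor of the product $\Delta_1\cdots\Delta_{t-1}I_t\Delta_t\cdots\Delta_{m-1}$ vanishes on $G(S_i)$. By \eqref{path1} the product vanishes on $G(A)$, hence on $G(A')$. If $I_t(S'_t)$ were nonzero, it would contain $e'_t$, and \eqref{values} would give $A'_{1m}=0$. So $S'_t\in\V(S_t)^*$, and by Lemma \ref{block} we have $S'_t\cong S_t$ as $L$-superalgebras.

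This finishes the proof if $m=1$. From now on let $m\geq2$. By Corollary \ref{welldefined} we may assume that $A=T\circ N(\dd)$ and $A'=T\circ N(\dd')$, with the same $T=T^{\mat}$ and the same elements $a_\delta$.

\emph{Step 3: lifting the reduced action.} Let $R\subseteq A\otimes C$ be a free algebra of $\V(\dd)^*$ generated by generic elements, with a surjection $\varphi:R\to A'$. Specialize each generic element $y$ to the diagonal part of $\varphi(y)$, which is an element of $S\subseteq A$. This defines a homomorphism $C\to F$. The induced map $\omega:A\otimes C\to A$ satisfies
$$\omega(r_{tt})=\varphi(r)_{tt}\qquad(r\in R,\ 1\leq t\leq m),$$
because both sides are $L$-homomorphisms $R\to S_t$ that agree on the generators. In particular Lemma \ref{conductor} applies to $R_t=\{r_{tt}\mid r\in R\}\subseteq S_t\otimes C$. Let $c_t\in R_t$ be the element it provides.

Let $t<m$ and $h\in U(L)$. By induction on the degree of $h$, there are $h_i\in U(L)$, $p_i\in\rho_t(U(L))$ and $q_i\in\rho_{t+1}(U(L))$ such that
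$$h*w=\sum_i p_i\,h_i(w)\,q_i$$
both for $w\in A_{t,t+1}\otimes C$ and for $w\in A'_{t,t+1}$. Choose $\tilde p_i,\tilde q_i\in R$ with $(\tilde p_i)_{tt}=c_tp_i$ and $(\tilde q_i)_{t+1,t+1}=q_ic_{t+1}$. For $r\in\Delta_t(R)$ put
$$r^{[h]}=\sum_i\tilde p_i\,h_i(r)\,\tilde q_i\in\Delta_t(R).$$
The elements of $\Delta_t(R)$ and of $\Delta_t(A')$ have zero components in positions $(t,t)$ and $(t+1,t+1)$. Also $\varphi(\tilde p_i)_{tt}=p_i$ and $\varphi(\tilde q_i)_{t+1,t+1}=q_i$. Therefore
\begin{equation}\label{lift}
(r^{[h]})_{t,t+1}=c_t\,(h*r_{t,t+1})\,c_{t+1},\qquad\varphi(r^{[h]})_{t,t+1}=h*\varphi(r)_{t,t+1}.
\end{equation}

\emph{Step 4: the modules and the submodule $K$.} The algebra $U(L)^{\otimes(m-1)}$ acts factorwise on $M_{1m}$ and on $M'_{1m}$. We claim that, for every $\theta=\sum_\nu h_{1\nu}\otimes\dots\otimes h_{m-1,\nu}$ in this algebra,
\begin{equation}\label{implication}
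\theta M_{1m}\subseteq K\quad\Longrightarrow\quad\theta M'_{1m}\subseteq K'.
\end{equation}
Suppose that $\theta M_{1m}\subseteq K$, take $r_t\in\Delta_t(R)$, and consider
$$x=\sum_\nu r_1^{[h_{1\nu}]}\cdots r_{m-1}^{[h_{m-1,\nu}]}\in R.$$
Compute $x$ in $A\otimes C$ by means of \eqref{path2} and the first formula in \eqref{lift}. The elements $c_t$ do not depend on $\nu$ and act only on the factor $T\otimes C$, while the reduced action affects only the factor $N(\dd)$. So $x$ lies in the tensor product of $T_{1m}\otimes C$ with the image of $\theta M_{1m}$ in $M_{1m}/K$. Thus $x=0$.

Now apply $\varphi$, which maps $\Delta_t(R)$ onto $\Delta_t(A')$. From \eqref{path2}, \eqref{values} and the second formula in \eqref{lift} we get
$$\sum_\nu(h_{1\nu}*w_1)\cdots(h_{m-1,\nu}*w_{m-1})=0\qquad\text{for all }w_t\in A'_{t,t+1}.$$
Take $w_t=y_t\otimes v_t$, where the $y_t\in T_{t,t+1}$ have nonzero product and the $v_t\in M'_t$ are arbitrary. This gives $\theta(v_1\otimes\dots\otimes v_{m-1})\in K'$, and \eqref{implication} is proved.

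Suppose that $M_t\not\cong M'_t$ for some $t$. By the density theorem, some $h\in U(L)$ acts as $0$ on $M_t$ and as $1$ on $M'_t$. Then \eqref{implication} for $\theta=1\otimes\dots\otimes h\otimes\dots\otimes1$ gives $K'=M'_{1m}$, which is false. So we may identify $M'_t$ with $M_t$ for every $t$.

By the density theorem again, $U(L)^{\otimes(m-1)}$ maps onto $\End(M_{1m})$. Taking for $\theta$ a projection onto $K$, we obtain $K\subseteq K'$. Since $K$ is maximal, $K=K'$.
\end{proof}

We can now prove the classification.

\begin{theorem}\label{main}
Let $L$ be any Lie algebra over an algebraically closed field of characteristic zero, and let $d\geq2$.
\begin{itemize}
\item[1)] The map $\dd\mapsto\var^L(UT(\dd))$ is a bijection from the isomorphism classes of data of dimension $d$ onto the minimal $L$-varieties of exponent $d$.
\item[2)] Every $L$-variety of exponent $d$ contains a minimal $L$-variety of exponent $d$.
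\item[3)] The variety attached to $\dd$ is generated by a finite dimensional $L$-algebra if and only if all the $S_t$ are trivially graded. In that case it is generated by $A(\dd)$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $\dd$ have dimension $d$, and let $\mathcal W\subseteq\V(\dd)$ be a subvariety of exponent $d$. By Theorem \ref{existence}, $\mathcal W$ contains $\V(\dd')$ for some $\dd'$ of dimension $d$. By Proposition \ref{rigidity} and Corollary \ref{welldefined}, $\V(\dd')=\V(\dd)$. So $\mathcal W=\V(\dd)$, and $\V(\dd)$ is minimal. Theorem \ref{existence} now gives 2) and the surjectivity in 1). Injectivity follows from Proposition \ref{rigidity}.

If all the $S_t$ are trivially graded, then so is $A(\dd)$, and $UT(\dd)=A(\dd)\otimes G_0$ has the same identities as $A(\dd)$. Otherwise the ordinary variety generated by some $G(S_t)$ contains $G$. It then satisfies no Capelli identity, whereas every finite dimensional algebra satisfies one.
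\end{proof}

The finite dimensional irreducible modules of a solvable Lie algebra have dimension one, so in that case the answer is particularly simple.

\begin{corollary}\label{solvable}
Let $L$ act on one of the block triangular algebras $G(T^{\mat})$, of exponent $d\geq2$, by inner derivations induced by diagonal matrices with entries in $F$. Then this algebra generates a minimal $L$-variety of exponent $d$. If $L$ is solvable, every minimal $L$-variety of exponent $d$ arises in this way.
\end{corollary}

\begin{proof}
Choose the diagonal matrix inducing $\delta$ to have trace zero, and write its $t$th block as a traceless matrix plus a scalar $\lambda_t(\delta)$. The $\lambda_t$ are characters of $L$. The algebra is then $UT(\dd)$, where $M_t$ is the one-dimensional module with character $\lambda_t-\lambda_{t+1}$ and $K=0$. For solvable $L$, Lie's theorem shows that every datum has this form.
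\end{proof}

In particular, for any $L$ and any $k\geq2$, every diagonal action on $UT_k$ gives a minimal variety, and distinct diagonal actions give distinct varieties. This proves the minimality of the candidates in \cite{LaMattinaRizzo}. The only simple superalgebras of dimension at most $3$ are $F$ and $D$, so the full list in exponent $3$ is the following.

\begin{corollary}
The minimal $L$-varieties of exponent $3$ are generated by the algebras
$$\begin{pmatrix}F&M_1&(M_1\otimes M_2)/K\\0&F&M_2\\0&0&F\end{pmatrix},\qquad\begin{pmatrix}G_0&M\otimes G\\0&G\end{pmatrix},\qquad\begin{pmatrix}G&M\otimes G\\0&G_0\end{pmatrix},$$
where $M,M_1,M_2$ are finite dimensional irreducible $L$-modules and $K$ is a maximal submodule of $M_1\otimes M_2$.
\end{corollary}

\begin{remark}
There are only finitely many ordinary minimal varieties of a given exponent. For $L=\mathfrak{sl}_3$, take $M_1=M_2=\mathfrak{sl}_3$, and let $K$ be the kernel of the map sending $x\otimes y$ to the traceless part of $\alpha xy+\beta yx$. Automorphisms of $M_1$ and $M_2$ are scalars, so distinct points $(\alpha:\beta)$ give non-isomorphic data. We obtain a projective line of minimal varieties of exponent $3$. All of them lie in the variety generated by the single finite dimensional algebra $\bigoplus M_{ij}$.
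\end{remark}

\section{Varieties of almost polynomial growth}

For an $L$-module $M$, let $UT_2(M)=\left(\begin{smallmatrix}F&M\\0&F\end{smallmatrix}\right)$, with $L$ acting on the corner and killing the diagonal. We consider three families of $L$-algebras:
\begin{itemize}
\item[(a)] the Grassmann algebra $G$ with the trivial action;
\item[(b)] $UT_2(M)$, where $M$ is a finite dimensional irreducible $L$-module;
\item[(c)] $\End(V)$, where $V$ is a finite dimensional irreducible $L$-module and the image of $L$ in $\mathfrak{gl}(V)$ is a (non-abelian) simple Lie algebra.
\end{itemize}
By Theorem \ref{main}, the algebras (a) and (b) generate exactly the minimal varieties of exponent $2$. For semisimple $L$, the algebras $UT_2(M)$ and $\End(V)$ with irreducible $M$ and $V$ are the candidates found in \cite{Argenti}.

\begin{lemma}\label{contains}
Every $L$-variety $\V$ of exponent at least $2$ contains one of the algebras {\rm(a)--(c)}.
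\end{lemma}

\begin{proof}
By Theorem \ref{existence}, $\V^*$ contains $A(\dd)$ for some $\dd$ of dimension at least $2$. If all the blocks equal $F$, then $UT_2(M_1)$ is a subalgebra. Otherwise $\V^*$ contains a block $S\neq F$. If $S$ has type (II), it contains $D$ with the trivial action, and so $G\in\V$.

Let $S=\End(V)$ have type (I). Suppose that $V=V'\oplus V''$ for nonzero graded submodules, with projections $e'$ and $e''$. Then $Fe'+e'Se''+Fe''$ is a graded $L$-subalgebra whose envelope has exponent $2$. By Theorem \ref{main}, $\V$ contains an algebra (a) or (b).

In the remaining case $V=V^0$ is irreducible, of dimension at least $2$. The image of $L$ consists of traceless operators, so it is semisimple, say with simple ideals $\mathfrak g_1,\dots,\mathfrak g_r$. Then $V=V_1\otimes\dots\otimes V_r$, where $V_i$ is a nontrivial irreducible $\mathfrak g_i$-module. The subalgebra $\End(V_1)\otimes1$ belongs to the family (c).
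\end{proof}

The description of the invariant subalgebras in the next lemma is closely related to results of Sage \cite{Sage} on group actions. We include the short proof.

\begin{lemma}\label{subalgebras}
Let $\End(V)$ be as in {\rm(c)}. Its only $L$-subalgebras are $0$, $F$ and $\End(V)$.
\end{lemma}

\begin{proof}
Let $\mathfrak g$ be the image of $L$, and let $Y\neq0$ be an $L$-subalgebra with radical $J$. Since $J$ is invariant and nilpotent, $JV$ is a proper submodule of $V$. Hence $J=0$. The central idempotents of $Y$ are killed by derivations, so they are scalars by Schur's lemma. Thus $Y$ is simple and contains $1$, and $\End(V)=Y\otimes Y'$, where the centralizer $Y'$ is also an invariant matrix algebra.

Suppose that $Y$ and $Y'$ both differ from $F$. By Schur's lemma $\mathfrak g$ acts nontrivially, hence faithfully, on each of them. It acts by inner derivations, so each contains a copy of the adjoint module consisting of traceless elements. As this module is self-dual, $Y\otimes Y'$ contains a non-scalar invariant. This contradicts Schur's lemma.
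\end{proof}

\begin{proposition}\label{End}
Every algebra $\End(V)$ in {\rm(c)} generates a variety of almost polynomial growth.
\end{proposition}

\begin{proof}
The variety has exponent $(\dim V)^2\geq4$. By Lemma \ref{contains}, it suffices to show that any of the algebras (a)--(c) that lies in $\var^L(\End(V))$ is isomorphic to $\End(V)$.

The module $\End(V)$ is completely reducible and its invariants are the scalars. So some $\pi\in U(L)$ acts on it as $x\mapsto\tr(x)/\dim V$. This element acts as $1$ on trivial modules, and $\End(V)$ satisfies the identities
$$[\pi(x),y]\equiv0,\qquad\pi\delta(x)\equiv0\quad(\delta\in L).$$
The algebras (a) and (b) contain non-central elements killed by $L$, so they violate the first identity.

Suppose that an algebra $\End(V')$ from (c) lies in the variety. By the second identity, $\pi$ acts on it as the normalized trace. Let $R\subseteq\End(V)\otimes C$ be the $L$-algebra generated by finitely many generic matrices, where $C$ is the polynomial ring in their entries, and let $\varphi:R\to\End(V')$ be a surjection. The space $\pi(R)=R\cap C$ is a subalgebra of $C$ spanned by homogeneous polynomials of positive degree. Put $Z=F\oplus\pi(R)$.

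Consider a common zero of $\pi(R)$. The corresponding specialization maps $R$ onto an $L$-subalgebra of $\End(V)$ on which the trace vanishes. By Lemma \ref{subalgebras} this subalgebra is zero. So the origin is the only common zero, and $C/\pi(R)C$ is finite dimensional. By the graded Nakayama lemma, $C$ is a finite $Z$-module.

Since $\varphi$ commutes with $\pi$, it induces a homomorphism $Z\to F$. By lying over, this extends to $C\to F$. Let $\psi:R\to\End(V)$ be the resulting specialization. Then the scalars $\pi(\psi(r))$ and $\pi(\varphi(r))$ coincide for all $r\in R$. If $\psi(r)=0$, it follows that $\tr(\varphi(r)\varphi(r'))=0$ for all $r'\in R$, and hence $\varphi(r)=0$. Thus $\End(V')$ is a quotient of the $L$-subalgebra $\psi(R)$. As $\dim V'\geq2$, Lemma \ref{subalgebras} gives $\End(V')\cong\End(V)$.
\end{proof}

\begin{theorem}\label{apg}
Let $L$ be any Lie algebra over an algebraically closed field of characteristic zero, and let $\V$ be an $L$-variety with exponentially bounded differential codimensions.
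\begin{itemize}
\item[1)] $\V$ has polynomial growth if and only if it contains none of the algebras {\rm(a)--(c)}.
\item[2)] $\V$ has almost polynomial growth if and only if it is generated by one of the algebras {\rm(a)--(c)}.
\end{itemize}
Algebras from different families, or attached to non-isomorphic modules, generate different varieties.
\end{theorem}

\begin{proof}
By Theorem \ref{approx}, polynomial growth is equivalent to exponent at most $1$. The algebras (a)--(c) have exponent at least $2$, so 1) follows from Lemma \ref{contains}. Consequently, a variety of almost polynomial growth is generated by one of them.

Conversely, the algebras (a) and (b) generate minimal varieties of exponent $2$, which have almost polynomial growth. The algebras (c) are covered by Proposition \ref{End}.

The last assertion follows from Theorem \ref{main}. In case (c) one also uses that an isomorphism of $L$-algebras $\End(V)\to\End(V')$ is conjugation by a linear map and carries $a_\delta$ to $a'_\delta$, so that $V\cong V'$.
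\end{proof}

\begin{corollary}
If $L$ is solvable, the $L$-varieties of almost polynomial growth are generated by $G$ with the trivial action and by the algebras $UT_2$ with the actions $\delta(x)=\lambda(\delta)[e_{11},x]$, where $\lambda\in(L/[L,L])^*$. These varieties are pairwise distinct.
\end{corollary}

For varieties generated by a finite dimensional algebra this is the list of \cite{Rizzo}, where the actions with $\lambda\neq0$ are counted together because they have the same image.

\end{document}
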